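\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Uniqueness of Lefschetz pencils on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

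\begin{abstract}
We prove that a ruled surface $X$ with $\chi(X)\neq 0$ has exactly one Lefschetz pencil of genus $g$ for infinitely many $g$. This answers Problem 4.98 of the K3 list negatively, when it is read as a question about all sufficiently large genera. The counterexamples include all the manifolds on which Lee and Serv\'an found infinitely many pencils of one genus. We also classify, for every $g\geq 2$, the genus-$g$ pencils with at least $3g+8$ base points: they are all holomorphic, and we count them. The main step is to deform the branch surface of a pencil to a complex curve while keeping it braided in two directions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Donaldson \cite{Don} and Gompf \cite{Gom}, the closed $4$-manifolds that carry Lefschetz pencils are exactly the symplectic ones. To use pencils in classification problems, one has to know how many of them a given manifold carries. The K3 list asks whether there are always several.

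\begin{question}[{\cite[Problem 4.98]{K3}}]\label{q:main}
Let $X$ be a closed symplectic $4$-manifold and let $g$ be sufficiently large. Must $X$ carry two inequivalent Lefschetz pencils of genus $g$? Must it carry infinitely many?
\end{question}

A \emph{ruled surface} is an $S^2$-bundle over a closed oriented surface, whose genus we always denote by $h$. Lee and Serv\'an \cite{LS} showed that for $h\geq 2$ a ruled surface carries infinitely many inequivalent pencils of genus $2h$. We show that on the same manifolds the opposite happens in infinitely many higher genera.

\begin{thm}\label{thm:pencils}
Let $X$ be a ruled surface with $h\neq 1$, and let $g\geq\max(2,4h-1)$. Suppose that $g-h$ is prime if $X$ is the trivial bundle, and that $g-h$ is a power of $2$ otherwise. Then $X$ has exactly one Lefschetz pencil of genus $g$ up to equivalence.
\end{thm}

No assumption is made on the symplectic form, the fiber class or the number of base points. The pencils of \cite{LS} blow up to infinitely many Lefschetz fibrations of genus $2h$ on $X\#4\overline{\CP^2}$. This is the first case, $k=1$, of a sequence in which uniqueness eventually holds.

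\begin{thm}\label{thm:fibrations}
Let $X$ be a ruled surface with $h\geq 1$, and let $k\geq 2h$. Then $X\#4k\overline{\CP^2}$ has exactly one relatively minimal Lefschetz fibration over $S^2$ of genus $k+2h-1$ up to equivalence.
\end{thm}

The next theorem assumes nothing about the total space. It amounts to a count of the Hurwitz classes of positive factorizations of the boundary multitwist in $\Mod(\Sigma_g^b)$.

\begin{thm}\label{thm:count}
Let $g\geq 2$ and $b\geq 3g+8$. Every relatively minimal Lefschetz pencil of genus $g$ with $b$ base points is equivalent to a holomorphic one. There are none if $b>4g+4$. Otherwise the number of equivalence classes is
\[
\Big\lfloor \frac{4g+4-b}{8}\Big\rfloor+\begin{cases}2&\text{if } b\equiv 4g+4 \pmod 8,\\ 1&\text{otherwise.}\end{cases}
\]
\end{thm}

All three results rest on a classification of pencils \emph{of degree two}, those whose fiber has intersection number $2$ with a symplectic ruling.

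\begin{thm}\label{thm:two}
Let $X$ be a ruled surface and let $g=k+2h-1\geq 2$ with $k\geq 2h$. Then $X$ has exactly one Lefschetz pencil of degree two and genus $g$ up to equivalence. It is holomorphic and has $4k$ base points.
\end{thm}

The pencils of \cite{LS} have degree two and $k=1$, so a lower bound on $k$ is necessary.

\begin{rmk}[What is and is not settled]\label{rmk:reading}
We read ``sufficiently large'' in Question \ref{q:main} as referring to all large $g$. In this form the question fails vacuously for $\CP^2$, which has no pencil at all in most genera. The failure in Theorem \ref{thm:pencils} is not of this kind, since by Theorem \ref{thm:two} ruled surfaces have pencils of every large genus. One may instead ask only for some arbitrarily large values of $g$. We do not settle that form of the question.
\end{rmk}

\subsection{A road map to the proofs}

Theorems \ref{thm:pencils}--\ref{thm:count} reduce to Theorem \ref{thm:two} by computations with the fiber class. The proof of Theorem \ref{thm:two} has three parts.

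\medskip\noindent\textbf{The branch surface.}
A pencil of degree two, together with a pseudoholomorphic ruling, exhibits a blow-up of $X$ as a double cover of $\Sigma\times S^2$. The branch surface $R$ is braided with respect to both projections, and the pencil is determined by its braid monodromy over $S^2$. We must deform $R$ to a complex curve without losing this braiding. When $h\geq 1$ a symplectic isotopy is not enough, because the surfaces $\Sigma\times\{t\}$ need not persist when the almost complex structure varies. We therefore use only almost complex structures that preserve both factors.

\medskip\noindent\textbf{An equation for quadratic forms.}
Over each point of $\Sigma$, the surface $R$ is the zero set of a binary quadratic form. Its coefficients satisfy a Cauchy--Riemann equation whose nonlinear term is Lipschitz and homogeneous. The solutions form a compact space, which also contains singular and reducible curves. We prove that this space is a manifold away from the doubled sections, and that the doubled sections can be excluded by point constraints. The remaining singular curves have codimension two, so a path can go around them.

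\medskip\noindent\textbf{The base points.}
Each base point selects one of two spheres in a singular ruling of the double cover. A monodromy computation shows that only the parity of these choices matters. The two parities give the two ruled surfaces.

\subsection{Previous work}

Finite families of inequivalent fibrations and pencils are due to Park--Yun \cite{PY}, Baykur--Hayano \cite{BH2}, Baykur \cite{Bay1,Bay2} and Hamada \cite{Ham}, and infinite families to Lee--Serv\'an \cite{LS}. On the side of uniqueness, genus-one fibrations were classified by Moishezon and Livn\'e \cite{Moi}, and holomorphic genus-one pencils by Hamada--Hayano \cite{HH}. Siebert--Tian \cite{ST} proved that genus-two fibrations with irreducible fibers and transitive monodromy are holomorphic. The bound $b\leq 4g+4$ goes back to Hartshorne \cite{Har} for algebraic surfaces and appears in Baykur--Monden--Van Horn-Morris \cite{BMV} for symplectic pencils. Tanaka \cite{Tan} gave a factorization attaining it.

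Our method is closest to \cite{ST}. Siebert and Tian introduced the description of pseudoholomorphic multisections of rational ruled surfaces by an equation for the coefficients of a polynomial. For $h=0$ the deformation of $R$ could also be deduced from their isotopy theorem; the new case is an irrational base. Our transversality argument extends the automatic transversality of Gromov \cite{Gro} and Hofer--Lizan--Sikorav \cite{HLS} to the singular curves we need. Using point constraints against multiple components is familiar from Shevchishin \cite{She} and \cite{ST}. For recent progress on the isotopy problem in $\CP^2$, see Li--Li--Sun \cite{LLS} and the references there.

\subsection{Questions}

In degree at least three the branch surface has cusps, and positivity of intersections does not prevent negative ones. This is where our argument stops. It also explains the bound in Theorem \ref{thm:count}, since pencils of plane quartics and quintics have $b=3g+7$.

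\begin{question}
Is every Lefschetz pencil on $\CP^2$ or $S^2\times S^2$ equivalent to a holomorphic one?
\end{question}

\begin{question}
Does Theorem \ref{thm:two} hold for $2\leq k<2h$?
\end{question}

\subsection{Organization of the paper}

Section \ref{sec:background} collects background. Section \ref{sec:branch} passes from pencils to branch surfaces, and Section \ref{sec:holo} treats the holomorphic ones. Section \ref{sec:equation} studies the equation for quadratic forms. Theorem \ref{thm:two} is proved in Section \ref{sec:deform}, and the other theorems in Section \ref{sec:proofs}.

\section{Lefschetz pencils and ruled surfaces}\label{sec:background}

\subsection{Pencils and pseudoholomorphic spheres}

We use the standard definitions of \cite[Chapter 8]{GS}, with at most one critical point in each fiber. Blowing up the $b\geq 1$ base points of a pencil on $X$ gives a Lefschetz fibration $f:Y\to S^2$ with disjoint $(-1)$-sections $E_1,\dots,E_b$. We write $F\in H_2(X)$ and $\tilde F=F-\sum E_i\in H_2(Y)$ for the fiber classes. The pencil is \emph{relatively minimal} if no fiber in $Y$ contains a $(-1)$-sphere.

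Two pencils are \emph{equivalent} if their fibrations are identified by orientation-preserving diffeomorphisms matching the sets of sections $\{E_i\}$. For $g\geq2$ this is Hurwitz equivalence of the monodromy factorizations, where conjugations may permute the boundary components \cite[Corollary 3.10]{BH}. If all vanishing cycles are nonseparating, the factorization is determined by its image in the mapping class group of a closed surface with $b$ marked points.

\begin{thm}[{Gompf \cite{Gom}, \cite[Section 10.2]{GS}}]\label{thm:gompf}
Let $g\geq 2$.
\begin{enumerate}[(a)]
\item The total space of a genus-$g$ Lefschetz fibration $f$ has a symplectic form and a tame almost complex structure $J$ for which $f$, and any given disjoint sections, are holomorphic.
\item Suppose each component of each fiber of a pencil on $X$ contains a base point. Then $X$ has a symplectic form dual to $F$ and a tame $J$ for which the pencil is holomorphic. We may take $J$ standard in the model charts at base points and critical points.
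\end{enumerate}
\end{thm}

Blowing down in (a) makes the total space of any pencil symplectic. We write $K$ for its canonical class, which agrees with the one from (b). An \emph{exceptional class}, respectively a \emph{ruling class}, is the class of an embedded symplectic sphere of square $-1$, respectively $0$.

\begin{thm}[\cite{Gro,McD,LL,Liu,OO}]\label{thm:ruled}
Let $M$ be a closed symplectic $4$-manifold and let $J$ be tame.
\begin{enumerate}[(a)]
\item Suppose $M$ is diffeomorphic to a blow-up of a ruled surface, or contains a connected symplectic surface $C$ of positive genus with $K\cdot C<0$. Then $M$ and each of its blow-downs is a symplectic blow-up, possibly trivial, of $\CP^2$ or of an $S^2$-bundle with symplectic fibers.
\item Exceptional classes and ruling classes are represented by connected unions of $J$-holomorphic spheres.
\item If $M$ is a ruled surface, its ruling classes depend only on $K$. If a ruling class $S$ is not a sum of two or more classes of nonconstant $J$-spheres, then the $J$-spheres in the class $S$ are the fibers of a smooth fibration.
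\end{enumerate}
\end{thm}

\subsection{The fiber class}

Let $X$ be a symplectic ruled surface with ruling class $S$. Define $Z\in H_2(X;\Q)$ by $Z^2=0$ and $Z\cdot S=1$, so that $K=-2Z+(2h-2)S$. The integral classes are the $\alpha Z+\beta S$ with $\alpha\in\Z$ and with $\beta\in\Z$ for the trivial bundle, $\beta\in\Z+\alpha/2$ for the nontrivial one. For a pencil with $F=aZ+cS$, adjunction gives
\begin{equation}\label{eq:genus}
b=2ac,\qquad g-h=(a-1)(c+h-1).
\end{equation}
The pencil has \emph{degree two} if $a=F\cdot S=2$ for some ruling class $S$. In that case $k=c$ is an integer, $b=4k$ and $g=k+2h-1$.

\begin{lem}\label{lem:ruling}
A pencil of degree two with $g,k\geq 2$ has irreducible fibers. For $J$ as in Theorem \ref{thm:gompf}(b), the $J$-spheres in the class $S$ are the fibers of a smooth fibration of $X$.
\end{lem}

\begin{proof}
A reducible fiber has a component in a class $A=\alpha Z+\beta S$ with $\alpha\leq 1$, $A^2\geq -1$ and
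\[
1=A\cdot(F-A)=\alpha k+2\beta(1-\alpha).
\]
If $\alpha=1$ then $k=1$, and if $\alpha=0$ then $A$ is not integral. If $\alpha\leq -1$ then $A^2=\alpha(1-\alpha k)/(1-\alpha)\leq-(1+k)/2<-1$. So all fibers are irreducible.

The class $S$ has area $2$, so it can only decompose into two spheres of area $1$. If $h\geq1$, all spherical classes are multiples of $S$ and this is impossible. If $h=0$, then $k=g+1\geq 3$. One of the two spheres, in a class $A=\alpha Z+\beta S$, has $K\cdot A\leq -1$, so $A^2\geq -1$ by the adjunction inequality. Since $k\alpha+2\beta=1$ we have $A^2=\alpha(1-k\alpha)$. This forces $\alpha=0$, and again $A$ is not integral. Now apply Theorem \ref{thm:ruled}(c).
\end{proof}

\section{Branch surfaces}\label{sec:branch}

The goal of this section is to encode a pencil of degree two by a pseudoholomorphic curve. Fix a closed Riemann surface $(\Sigma,j)$ of genus $h$, and put $n=2k\geq 4$. Let $p$ and $q$ be the projections of $\Sigma\times S^2$ to $\Sigma$ and $S^2$. We call the fibers of $p$ \emph{verticals} and those of $q$ \emph{horizontals}.

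\begin{defn}
A \emph{branch surface} is a closed embedded surface $R\subset\Sigma\times S^2$ such that
\begin{enumerate}[(a)]
\item $p|_R$ is a smooth double branched cover with $2n$ branch points, which orients $R$;
\item $q|_R$ has degree $n$ and is an orientation-preserving local diffeomorphism, except at finitely many points where it is topologically equivalent to $w\mapsto w^m$ with $m\geq2$.
\end{enumerate}
It is \emph{simple} if the points in (b) have distinct images and $q|_R$ is smoothly equivalent to $w\mapsto w^2$ at each. A \emph{marking} is a double cover $Y\to\Sigma\times S^2$ branched along $R$, together with a choice of one of the two spheres above each of the $2n$ verticals tangent to $R$.
\end{defn}

For a simple marked branch surface, $Y\to S^2$ is a Lefschetz fibration of genus $k+2h-1$. Its vanishing cycles lie above arcs joining two of the $n\geq4$ branch points of a fiber, so they are nonseparating. The chosen spheres are $4k$ disjoint $(-1)$-sections, and we obtain a pencil. A marking extends uniquely along any $C^\infty$-continuous path of branch surfaces.

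\begin{lem}\label{lem:path}
If two simple marked branch surfaces are joined by a path of marked branch surfaces, their pencils are equivalent. The equivalence matches the sections as the path does.
\end{lem}

\begin{proof}
We attach a class of pencils to every marked branch surface $R$ and show that it is locally constant. Choose small disjoint disks around the critical values of $q|_R$. Let $\Delta$ be one of them, and let $U$ be a component of $(q|_R)^{-1}(\Delta)$ of degree $m\geq 2$. Then $U$ is the graph of a branched cover of disks $p(U)\to\Delta$. If $\Delta$ is small, $p(U)\times\Delta$ meets $R$ only in $U$, and $p(U)$ contains no branch point of $p|_R$.

Replace each such cover, relative to the boundary, by a smooth cover with $m-1$ simple branch points, keeping all critical values distinct. This makes $R$ simple. Simple $m$-fold covers of a disk by a disk with given boundary values form a connected space. So the Hurwitz class of the resulting factorization does not depend on the choices.

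The same disks $\Delta$ serve for every branch surface near $R$. Indeed the components $U$ persist with the same degrees, and by the Riemann--Hurwitz formula they still contain all critical points. Outside the disks, the family of marked fibers changes by an isotopy.
\end{proof}

\begin{prop}\label{prop:branch}
Every pencil of degree two with $g,k\geq2$ comes from a simple marked branch surface.
\end{prop}

\begin{proof}
Let $\pi:X\to\Sigma$ be the ruling of Lemma \ref{lem:ruling}. Write $f=[s_0:s_1]$, where $s_0,s_1$ are sections of a line bundle and are holomorphic coordinates near each base point. This bundle is holomorphic of degree two on each ruling. So, locally over $\Sigma$, the $s_i$ are quadratic forms in a fiber coordinate $z$, with coefficients smooth in $x\in\Sigma$. They are linearly independent for each $x$, because no ruling lies in a fiber of $f$. Since $Y=\{t_1s_0-t_0s_1=0\}\subset X\times\CP^1$, the map $(\pi,f):Y\to\Sigma\times S^2$ is the double cover
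\[
y^2=D(x,t):=\disc_z(t_1s_0-t_0s_1).
\]
Let $R=\{D=0\}$.

The discriminant of $D$ in $t$ is $16\operatorname{Res}(s_0,s_1)$. It vanishes exactly on the rulings through base points, and by linear independence each ruling contains at most one. At a base point one of the curves $\{s_i=0\}$, say $\{s_0=0\}$, meets the ruling transversely and positively. Up to a nonzero factor, the resultant is the restriction of $s_1$ to this curve, so it is a positively oriented coordinate on $\Sigma$. Thus near each of these $4k$ points of $\Sigma$, the surface $R$ has the form
\begin{equation}\label{eq:tangent}
(t-\alpha(x))^2=\beta(x)
\end{equation}
with $\alpha$ smooth and $\beta$ a positively oriented coordinate. Elsewhere $R$ is a union of two disjoint graphs. This proves (a), and proves (b) near the branch points of $p|_R$.

The rest of $R$ corresponds to the points of $X$ where $df$ vanishes on the tangent line of the ruling. At such a point with $df\neq0$, both $df$ and $d\pi$ induce orientation-preserving isomorphisms on the quotient by this complex line. Hence $q|_R$ is an orientation-preserving local diffeomorphism there.

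At a critical point, choose holomorphic coordinates with $f=z_1^2+z_2^2$. Since $f$ has degree two on the ruling, the ruling is not tangent to $z_1=\pm iz_2$. After a complex orthogonal change of coordinates, nearby rulings are tangent to $\rho\,\partial_{z_1}+\partial_{z_2}$ for a smooth function $\rho$ with $\rho(0)=0$. Then $R$ corresponds to $\{z_2=-\rho z_1\}$, on which $f=w^2$ with $w=z_1\sqrt{1+\rho^2}$. So $R$ is simple, and the sections $E_i$ mark it.
\end{proof}

An almost complex structure on $\Sigma\times S^2$ is \emph{split} if it equals $j\oplus I_x$, where $(I_x)_{x\in\Sigma}$ is a smooth family of positively oriented complex structures on $S^2$. Split structures form a contractible space and are tamed by a product form. All verticals and horizontals are holomorphic for them, and so is the map $p$.

\begin{lem}\label{lem:split}
Every simple branch surface is joined by a path of branch surfaces to one that is holomorphic for a split structure.
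\end{lem}

\begin{proof}
Near each zero $x_0$ of $\beta$ in \eqref{eq:tangent}, cut off $\alpha-\alpha(x_0)$ in a very small disk. The derivative of $\alpha$ stays bounded, while $\sqrt\beta$ is conformal in the coordinate $\beta$ with very large derivative. So $q|_R$ remains orientation-preserving during the linear interpolation. Next, if two critical points of $q|_R$ lie on one vertical, separate them by precomposing one local sheet with a small isotopy. Finally, apply an isotopy of $\Sigma$ that makes the coordinates $\beta$ and $w$ holomorphic near these finitely many points.

Along $R$, let $I$ be the image of $j$ under $dq\circ(dp|_R)^{-1}$. This is the standard structure near the critical points of $p|_R$ and $q|_R$, so it is smooth on all of $R$. It extends to $\Sigma\times S^2$ because it is a section of a bundle with contractible fibers.
\end{proof}

\section{Holomorphic models}\label{sec:holo}

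\begin{prop}\label{prop:holo}
Let $n\geq 2h+2$. Every marked holomorphic branch surface in $\Sigma\times\CP^1$ deforms to a simple holomorphic one. These give exactly two classes of pencils, one on each ruled surface over $\Sigma$. If only $b$ of the $2n$ sections are retained, with $0\leq b<2n$, the resulting pencils (fibrations, if $b=0$) are all equivalent.
\end{prop}

\begin{proof}
A holomorphic branch surface with a double cover is given by an equation
\[
y^2=At_0^2+Mt_0t_1+Ct_1^2,\qquad A,M,C\in H^0(\Sigma,N^2),\quad N\in\Pic^k(\Sigma),
\]
where $\delta=M^2-4AC$ has simple zeros. Since $n>2h-2$, these data form a Zariski open subset of a vector bundle over $\Pic^k(\Sigma)$, and so a connected family. The bundle $N^2$ is very ample. For $M=0$ and generic $A,C$, the function $A/C$ has simple critical points with distinct images in $\C^*$, so the branch surface is simple. It remains to find the monodromy of the family on the $2n$ pairs of spheres.

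Fix $A$ with simple zeros, and a zero $x_0$ of $A$. Choose $C_0$ with simple zeros and with $x_0$ as its only zero in common with $A$. Choose $C_1$ with $C_1(x_0)\neq0$. For small $\varepsilon$, the section $C=C_0+\varepsilon e^{i\vartheta}C_1$ has a zero $x_0'$ near $x_0$. With $M=0$, the spheres over $x_0$ and $x_0'$ are
\[
y=\pm\sqrt{C(x_0)}\,t_1\qquad\text{and}\qquad y=\pm\sqrt{A(x_0')}\,t_0.
\]
As $\vartheta$ runs from $0$ to $2\pi$, both radicands wind once around $0$, and those at the other zeros of $\delta$ do not. So this loop changes the choice of sphere exactly at $x_0$ and $x_0'$.

Next consider the path $(A,M,C)=(A,\varepsilon e^{i\vartheta}C_1,C_0)$ for $0\leq\vartheta\leq\pi$. Close it up by the rotations of $\CP^1$ that join $t_1\mapsto -t_1$ to the identity. This loop exchanges the two zeros of $\delta$ near $x_0$ and fixes the others.

The pairs $(C,x)$ with $C(x)=0$ form an irreducible variety. Hence we can transport both loops so that they act on any given zero of $A$ and any given zero of $C$. The monodromy therefore realizes every permutation of the zeros of $\delta$, and every change of an even number of choices. This leaves at most two classes of pencils. It also proves the last statement, since a discarded section can be used to correct the parity.

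Blowing down the chosen spheres $E_i$ gives a holomorphic $\CP^1$-bundle $X\to\Sigma$, and $w_2(Y)=w_2(X)+\sum E_i$ with $w_2(X)\in\{0,S\}$. Replacing one $E_i$ by $S-E_i$ changes $w_2(X)$. So both ruled surfaces occur.
\end{proof}

\section{An equation for quadratic forms}\label{sec:equation}

In this section $J_\tau$, $\tau\in[0,1]$, is a smooth path of split structures with $J_0$ the product complex structure. We construct a compact space of $J_\tau$-holomorphic curves and study it near singular curves.

\subsection{The equation}

By uniformization with parameters \cite{ES}, there are biholomorphisms $(S^2,I^\tau_x)\to\CP^1$ that depend smoothly on $(\tau,x)$ and equal the identity for $\tau=0$. Let $z$ be the resulting fiber coordinate. A local graph $z=z(x)$ is $J_\tau$-holomorphic if and only if
\begin{equation}\label{eq:root}
\db z=\nu_\tau(x,z),
\end{equation}
where $\nu_\tau$ is a smooth $(0,1)$-form on $\Sigma$ with values in vector fields on $\CP^1$.

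Let $Q\cong\C^3$ be the space of binary quadratic forms. We lift $\nu=\nu_\tau(x,\cdot)$ to $Q$. For a nonzero linear form $\ell$, let $V(\ell)$ be the variation of $\ell$ that is Hermitian-orthogonal to $\ell$ and moves its root by $\nu$. Put
\[
\cN(\ell_1\ell_2)=V(\ell_1)\ell_2+\ell_1V(\ell_2),\qquad\cN(0)=0.
\]
Then $\cN(\lambda D)=\lambda\cN(D)$ for $\lambda\in\C$.

\begin{lem}\label{lem:lip}
The map $(\tau,x,D)\mapsto\cN_\tau(x,D)$ is locally Lipschitz, and it is smooth where $\disc D\neq0$. Moreover $|\cN(D)|\leq C|D|$, and the derivative of $\disc$ along $\cN$ is bounded by $C|\disc D|$.
\end{lem}

\begin{proof}
By homogeneity it is enough to work near a nonzero form with a double root. Write $D=c((z-\alpha)^2-\beta)$ with $\beta=w^2$. The components $\dot c,\dot\alpha,\dot w$ of $\cN$ are smooth in $(\tau,x,c,\alpha,w)$. The first two are even in $w$ and the third is odd. So $\dot\beta=2w\dot w$ is even and is $O(|\beta|)$. A smooth even function of $w$ has derivative $O(|w|)$, hence is a Lipschitz function of $\beta$.
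\end{proof}

Fix a holomorphic line bundle $\Lambda\to\Sigma$ of degree $n$, and let $\mathcal H$ be the space of harmonic $(0,1)$-forms. A \emph{solution} is a triple $(\tau,a,D)$, with $a\in\mathcal H$ and $0\neq D\in W^{1,4}(\Lambda\otimes Q)$, such that
\begin{equation}\label{eq:main}
\db D+aD=\cN_\tau(x,D).
\end{equation}
The group $\mathcal G=\{u:\Sigma\to\C^*\mid u^{-1}\db u\in\mathcal H\}$ acts on solutions by $(a,D)\mapsto(a-u^{-1}\db u,uD)$. The quotient $\mathcal G/\C^*$ acts on $\mathcal H$ as a cocompact lattice.

A \emph{cycle} will mean a $J_\tau$-holomorphic curve, with multiplicities, of degree $2$ over $\Sigma$ and degree $n$ over $S^2$. It consists of $v\geq0$ verticals and a \emph{main part} of degree $n-v$ over $S^2$. The main part is an irreducible curve, two distinct sections of $p$, or a doubled section. The \emph{degree} of a section is its degree over $S^2$.

\begin{lem}\label{lem:dictionary}\leavevmode
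\begin{enumerate}[(a)]
\item The zero set of a solution is a cycle $Z(D)$. Its main part is a doubled section if and only if $\delta=\disc D$ vanishes identically. Otherwise $\delta$ has $2n$ zeros, counted with positive multiplicities.
\item If the zeros of $\delta$ are simple, then $Z(D)$ is a branch surface, which depends continuously on the solution in the $C^\infty$ topology. Every $J_\tau$-holomorphic branch surface arises in this way.
\item Solutions with the same $\tau$ and the same cycle differ by $\mathcal G$.
\item The space of solutions modulo $\mathcal G$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Lemma \ref{lem:lip} gives $|\db D|\leq C|D|$ and $|\db\delta|\leq C|\delta|$. We apply the Carleman similarity principle \cite[Section 2.3]{MS}. Near any point $D=x^mD'$, with $D'$ continuous and nonzero, and we count the vertical there with multiplicity $m$. The statement about the zeros of $\delta$ follows in the same way. Away from finitely many points of $\Sigma$, the roots of $D$ satisfy \eqref{eq:root}. Near one of those points, each root is a continuous function of $x$, or of $\zeta$ where $x=\zeta^2$. It solves \eqref{eq:root}, or its pullback, weakly across the origin, so it is smooth.

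(b) A vertical would give a multiple zero of $\delta$. At a simple zero, $|z(\zeta)-z(-\zeta)|$ is comparable to $|\zeta|$, so $Z(D)$ is embedded. The required local form of $q|_{Z(D)}$ follows from positivity of intersections with the horizontals. Continuity follows from elliptic estimates for $z(x)$ and $z(\zeta)$.

Conversely, the symmetric functions of the two sheets of a holomorphic branch surface are smooth and even in $\zeta$, hence Lipschitz in $x$. They define a nowhere zero Lipschitz section $D_0$ of $\Lambda\otimes Q$. By \eqref{eq:root}, $\db D_0-\cN(D_0)=\lambda D_0$ for a bounded $(0,1)$-form $\lambda$. Write $\lambda=\db\psi-a$ with $a\in\mathcal H$, and take $D=e^{-\psi}D_0$.

(c) The ratio $u$ of the two solutions is continuous and nowhere zero, and $u^{-1}\db u$ is the difference of their harmonic forms.

(d) Use $\mathcal G$ to bound $a$ and to arrange $\sup|D|=1$. Then $\db D$ is bounded, so $D$ is bounded in $W^{1,4}$. A subsequence converges uniformly, and then in $W^{1,4}$ by \eqref{eq:main}.
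\end{proof}

\subsection{Transversality}

Let $r=n+2$, and let $P_1,\dots,P_r\in\Sigma\times S^2$ lie on distinct verticals. Let $\cM$ be the space of solutions whose cycle contains every $P_i$, modulo $\mathcal G$. It is compact and Hausdorff. Put
\[
d=6n+4-4h-2r.
\]

\begin{prop}\label{prop:manifold}
Suppose $n\geq 4h$. Consider a point of $\cM$ with $\delta\not\equiv0$. If the main part consists of two sections, assume that each contains at most $2m+1$ of the points $P_i$, where $m$ is its degree. Then near this point, the map $\tau:\cM\to[0,1]$ is topologically a projection with fiber $\R^d$.
\end{prop}

\begin{proof}
Let $\mathcal A(x)$ be the derivative of $\cN_\tau(x,\cdot)$ at $D(x)$. It is real linear, bounded, and smooth away from the finitely many zeros of $\delta$. The linearization of the equation and the constraints in the variables $(a,D)$ is
\[
\mathcal L(\dot a,\xi)=\big(\db\xi+a\xi-\mathcal A\xi+\dot aD,\ \xi(P_1),\dots,\xi(P_r)\big)\in L^4\oplus\C^r.
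\]
It is Fredholm of real index $6(n+1-h)+2h-2r=d+2$. We first show that it is onto. Let $(\eta,c_1,\dots,c_r)$ annihilate its image, where $\eta$ is a $(1,0)$-form of class $L^{4/3}$ with values in $(\Lambda\otimes Q)^*$.

\medskip\noindent\emph{Step 1: The local form of $\eta$.}
For a smooth function $u$, homogeneity of $\cN$ gives $\mathcal L(\dot a,uD)=((\db u+\dot a)D,0)$. Every smooth $(0,1)$-form can be written as $\db u+\dot a$, so $\eta(D)=0$.

The adjoint equation says that $\db\eta$ is a bounded real-linear expression in $\eta$, plus point masses coming from the $c_i$. By elliptic regularity, in a coordinate $x$ centered at any point of $\Sigma$,
\begin{equation}\label{eq:eta}
\eta=\Big(\frac{\kappa}{x}\ev_{z_0}+\eta'\Big)dx,\qquad \eta'\in L^s\ \text{ for all } s<\infty.
\end{equation}
Here $\ev_{z_0}$ evaluates a quadratic form at $z_0$. The constant $\kappa$ is zero unless some $P_i$ equals $(0,z_0)$, in which case it is a fixed nonzero multiple of $c_i$. Write $D=x^mD'$ as before. Since $\eta(D')=0$ and $1/x\notin L^2$, we have $\kappa=0$ unless $P_i$ lies on the main part.

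\medskip\noindent\emph{Step 2: Passing to the roots.}
Locally write $D=c(z-z_+)(z-z_-)$, where $|c|$ is comparable to $|x|^m$. Where $\delta\neq0$, a variation $\xi$ of $D$ induces variations $\dot z_\pm$ of the roots, and these identify $Q/\C D$ with $T_{z_+}\CP^1\oplus T_{z_-}\CP^1$. As $\eta(D)=0$, we can write
\begin{equation}\label{eq:theta}
\eta(\xi)=\theta_+\dot z_++\theta_-\dot z_-,\qquad \theta_\pm=-\eta\big(c(z-z_\mp)\big).
\end{equation}
Let $\hat Z$ be the normalization of the main part. Then $\theta_\pm$ define a section $\theta$ of $p^*T^*\Sigma\otimes z^*T^*\CP^1$ over the complement of a finite set in $\hat Z$.

In the variables $\dot z_\pm$, the linearized equation splits into the linearizations of \eqref{eq:root} along the two roots. The adjoint equations give $|\db\theta|\leq C|\theta|$, with $C$ uniform because $\nu$ is smooth. By \eqref{eq:eta} and the similarity principle, $\theta$ is locally a meromorphic function times a continuous nowhere zero one. So on each component of $\hat Z$, either $\theta$ vanishes identically, or its orders add up to the degree of the bundle.

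\medskip\noindent\emph{Step 3: Counting zeros.}
Suppose first that $\theta$ vanishes identically on no component. Consider a vertical that has multiplicity $m\geq0$ in $Z(D)$. If $\kappa=0$, then $x^{-m}\theta$ is locally in $L^2$ on $\hat Z$, even at a ramification point. So the orders of $\theta$ on this vertical add up to at least $2m$.

If $\kappa\neq0$, then $x^{-m}\theta_\pm$ has an additional term of size $O(|z_0-z_\mp|/|x|)$. If $\hat Z$ is ramified, with $x=\zeta^2$, this term is $O(1/|\zeta|)$. Otherwise one sheet, say $z_-$, passes through $z_0$. The term is then bounded for $\theta_+$ and is $O(1/|x|)$ for $\theta_-$. In both cases the orders add up to at least $2m-1$. Summing over $\Sigma$ gives
\[
2v-r\leq 2(2h-2)-2(n-v).
\]
Since $r=n+2$, this says $n\leq 4h-2$, contrary to our assumption.

Suppose next that the main part consists of sections $z_\pm$ of degrees $m_\pm$, with $\theta_+\equiv0$ and $\theta_-\not\equiv0$. By \eqref{eq:theta}, $\eta$ annihilates all forms that vanish at $z_-$. So $\eta=\lambda\ev_{z_-}$ and $\theta_-=-\lambda c\,(z_--z_+)$. Applying \eqref{eq:eta} to $z-z_-$ shows that $\kappa\neq0$ only if $P_i$ lies on the section $z_-$. Thus $\lambda$ is locally in $L^2$, apart from at most $2m_-+1$ simple poles. The factor $c$ has $v$ zeros, and the two sections meet $m_++m_-=n-v$ times. Therefore
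\[
n-(2m_-+1)\leq 2h-2-2m_-.
\]
This says $n\leq 2h-1$, which is again false. We conclude that $\eta=0$, and hence that all $c_i=0$.

\medskip\noindent\emph{Step 4: The implicit function theorem.}
The map $(\tau',D')\mapsto\cN_{\tau'}(\cdot,D')\in L^4$ is strictly differentiable at $(\tau,D)$. That is, after its linearization is subtracted, its Lipschitz constant on a ball about $(\tau,D)$ tends to zero with the radius. To see this, let $U$ be a small neighborhood of the zeros of $\delta$. Outside $U$, the map $\cN$ is smooth near the graph of $D$. The contribution of $U$ is $O(\operatorname{area}(U)^{1/4})$, by Lemma \ref{lem:lip} and the embedding $W^{1,4}\subset C^0$.

Strict differentiability is all that the contraction mapping proof of the implicit function theorem uses. Since $(0,D)$ and $(0,iD)$ lie in $\ker\mathcal L$, we may add one complex affine condition on $D$ without losing surjectivity. This gives a local slice for $\mathcal G$ and proves the proposition.
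\end{proof}

\section{Deforming the branch surface}\label{sec:deform}

Assume now that $n\geq\max(4h,2h+2)$. Let $R$ be a branch surface that is holomorphic for a split structure. Call a cycle \emph{singular} if it is not a branch surface.

\begin{lem}\label{lem:generic}
The path $J_\tau$ and the points $P_1,\dots,P_r$ can be chosen so that the following hold.
\begin{enumerate}[(a)]
\item $R$ is joined by a path of branch surfaces to a $J_1$-holomorphic one containing every $P_i$.
\item The hypotheses of Proposition \ref{prop:manifold} hold at every point of $\cM$.
\item The singular cycles form a subset of $\cM$ of topological dimension at most $d-1$. Those with $\tau=0$ form a subset of dimension at most $d-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Join the product structure to the given one by a generic path of split structures. Over the interior of the path, the parametrized moduli spaces of simple curves, other than verticals and horizontals, are manifolds of the expected dimension. The usual proof \cite[Chapter 3]{MS} applies. Indeed such a curve has an injective point where $dp$ and $dq$ are both invertible. There, variations of $I$ produce arbitrary perturbations in the vertical direction, which is transverse to the curve.

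We have $c_1\cdot R=2n+4-4h>r$. By automatic transversality \cite{HLS}, $R$ persists under small changes of the structure and can be made to follow small motions of $r$ of its points. Truncate the path slightly before its end and rescale $\tau$. Then the path is generic for $0<\tau\leq1$, and (a) holds for a nonempty open set of tuples $(P_i)$.

For $0<\tau\leq 1$ we have the following bounds on real dimensions, counting the parameter $\tau$.
\begin{enumerate}[(1)]
\item Sections of degree $m$ form a family of dimension at most $4m+3$. This includes the horizontals, for which $m=0$.
\item Cycles containing a doubled section of degree $m$ have dimension at most $4m+3+2v=2n+3<2r$.
\item Cycles containing two distinct sections have dimension at most $4(n-v)+6+2v\leq 6n+3-4h$.
\item Suppose the main part is irreducible. By adjunction its geometric genus is $n-v+2h-1-e$ with $e\geq0$. These cycles have dimension at most $6n+5-4h-4v-2e$. If $v=e=0$, the cycle is embedded with $2n$ branch points over $\Sigma$, and so it is a branch surface.
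\end{enumerate}
For $\tau=0$, sections of degree $m$ form a variety of real dimension at most $4m+2$, since two distinct ones meet only $2m$ times. So (1) and (2) still hold. All cycles with $\tau=0$ form a projective bundle over $\Pic^n(\Sigma)$ of real dimension $6n+4-4h$, in which the singular ones form a proper subvariety.

Decompose these families into countably many manifolds. Apply Sard's theorem to the evaluation maps at marked points on the normalizations. For generic $(P_i)$, each point condition then lowers the Hausdorff dimension of each family by $2$. So (1) and (2) give (b). The singular cycles through all $P_i$ form a countable union of compact sets of dimension at most $d-1$, and at most $d-2$ for $\tau=0$.

Within each family, the corresponding point of $\cM$ is unique and depends continuously on the cycle, by Lemma \ref{lem:dictionary}(c) and (d). Here we use that a limit of solutions has the limiting main part, and that the multiplicities of its verticals are determined by winding numbers of $\delta$ on small circles. The countable sum theorem for dimension \cite[Chapter III]{HW} now gives (c).
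\end{proof}

\begin{prop}\label{prop:deform}
$R$ is joined by a path of branch surfaces to a holomorphic curve in $\Sigma\times\CP^1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:generic}(b), $\cM$ is a compact topological manifold of dimension $d+1$, with boundary over $\tau\in\{0,1\}$, and $\tau:\cM\to[0,1]$ is open. Let $\cM'$ be the component containing the surface from Lemma \ref{lem:generic}(a). The image of $\cM'$ in $[0,1]$ is open and closed, so its fiber over $0$ is a nonempty $d$-manifold. By Lemma \ref{lem:generic}(c), this fiber contains a branch surface.

Branch surfaces form an open subset of $\cM'$, so both surfaces can be pushed into the interior through branch surfaces. A connected $(d+1)$-manifold is not separated by a closed subset of dimension at most $d-1$ \cite[Chapter IV]{HW}. Hence the two are joined by a path avoiding the singular cycles. Apply Lemma \ref{lem:dictionary}(b).
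\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The hypotheses imply $k\geq2$ and $n=2k\geq\max(4h,2h+2)$. By Proposition \ref{prop:branch}, a pencil of degree two and genus $g$ comes from a simple marked branch surface. By Lemma \ref{lem:split} and Proposition \ref{prop:deform}, this surface deforms to a holomorphic one. Lemma \ref{lem:path} and Proposition \ref{prop:holo} then give uniqueness, and Proposition \ref{prop:holo} also gives existence.
\end{proof}

\section{Reduction to degree two}\label{sec:proofs}

Throughout this section $J$ is a structure on $Y$ as in Theorem \ref{thm:gompf}(a). The class $F=\tilde F+\sum E_i$ meets every $J$-curve nonnegatively, since $F\cdot E_i=0$. By Theorem \ref{thm:ruled}(b), $F$ is nonnegative on the exceptional and ruling classes of $X$.

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
Let $F=aZ+cS$ be the fiber class of a genus-$g$ pencil on $X$. Since $a\geq0$ and $2ac=b>0$, both $a$ and $c$ are positive.

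Suppose $X$ is the trivial bundle. By \eqref{eq:genus}, $(a-1)(c+h-1)$ is prime. If $h\geq2$ this forces $a=2$. If $h=0$ it forces $a=2$ or $c=2$, and in the latter case we exchange the two rulings.

Suppose $X$ is the nontrivial bundle. Then $(a-1)(2c+2h-2)=2(g-h)$ is a power of $2$. The two factors are integers of opposite parity, so one of them is $1$. If $a\neq2$, then $h=0$ and $c=3/2$. The class $Z-S/2$ is exceptional, so $c\geq a/2$. This gives $a\leq3$ and $g\leq1$, a contradiction.

So every pencil of genus $g$ has degree two, with $k=g+1-2h\geq2h$. Theorem \ref{thm:two} applies.
\end{proof}

\begin{lem}\label{lem:sections}
Let $Y\to S^2$ be a relatively minimal Lefschetz fibration of genus $g\geq2$. Every exceptional class $E$ satisfies $\tilde F\cdot E\geq1$. If equality holds, $E$ is the class of a $J$-holomorphic section, and the sections in orthogonal such classes are disjoint.
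\end{lem}

\begin{proof}
Every fiber component has positive geometric genus. So every nonconstant $J$-sphere has positive degree over $S^2$. Apply Theorem \ref{thm:ruled}(b) and positivity of intersections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibrations}]
By Theorem \ref{thm:ruled}(a), the total space of such a fibration is a symplectic blow-up of a ruled surface, with exceptional classes $e_1,\dots,e_{4k}$. Write $\tilde F=aZ+cS-\sum m_ie_i$. Lemma \ref{lem:sections}, applied to $e_i$ and $S-e_i$, gives $1\leq m_i\leq a-1$. Using $\tilde F^2=0$ we find
\[
4h-4+2k=K\cdot\tilde F=a(2h-2)+\sum\frac{m_i(a-m_i)}{a}\geq a(2h-2)+4k\,\frac{a-1}{a}.
\]
The right side is strictly increasing in $a$ and equals the left side at $a=2$. So $a=2$, all $m_i=1$, and the $e_i$ are represented by disjoint sections. Blowing them down gives a pencil of degree two. Now use Theorem \ref{thm:two} and the case $b=0$ of Proposition \ref{prop:holo}.
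\end{proof}

The last ingredient is a numerical statement in the style of \cite{Har}.

\begin{lem}\label{lem:many}
If a pencil of genus $g\geq2$ on $X$ has $b\geq3g+8$ base points, then $X$ is a symplectic blow-up of a ruled surface with a ruling class $S$ such that $F\cdot S\leq2$.
\end{lem}

\begin{proof}
Smoothing the union of a fiber and the sections $E_i$ gives a symplectic surface of genus $g$ in $Y$ with $K\cdot F=2g-2-b<0$. So Theorem \ref{thm:ruled}(a) applies to $X$. Note also that $K\cdot F\geq-b/3$ is impossible, since it would give $b\leq3g-3$.

\smallskip\noindent\emph{Case 1: $X$ is irrational.}
Write $F=aZ+cS-\sum m_ie_i$, where $0\leq m_i\leq a$ and $a>0$. Then
\[
K\cdot F=a(2h-2)-2c+\sum m_i\geq-2c+\frac1a\sum m_i^2=-\frac ba,
\]
so $a\leq2$.

\smallskip\noindent\emph{Case 2: $X=S^2\times S^2$.}
Write $F=aZ+cS$ with $a\leq c$. Then $b-3g=6-(a-3)(c-3)$, so $a\leq2$.

\smallskip\noindent\emph{Case 3: $X$ is $\CP^2$ or a blow-up of it.}
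Write $F=\ell H-\sum m_ie_i$ with $m_1\geq m_2\geq\dots\geq0$, padding with zeros if necessary. Choose the blow-down to $\CP^2$ so that $\ell$ is minimal. Then $\ell\geq m_1+m_2+m_3$. With at least three blow-ups this holds because otherwise a Cremona transformation would lower $\ell$. With fewer it follows from nonnegativity of $F$ on $H-e_1$ and $H-e_1-e_2$. Put
\[
a=\ell-m_1,\qquad s=\sum_{i\geq3}m_i,\qquad P=\ell^2-m_1^2-m_2^2\leq b+m_3s,
\]
and suppose that $a\geq3$.

The difference $P-m_3(3\ell-m_1-m_2)$ equals $2(m_1m_2-m_3^2)\geq0$ at $\ell=m_1+m_2+m_3$, and it increases with $\ell$. So if $m_3\geq3$, then
\[
-K\cdot F=3\ell-m_1-m_2-s\leq\frac{P-m_3s}{m_3}\leq\frac b3,
\]
which is impossible. If $m_3\leq2$, then $b+3s\geq P$ and
\begin{align*}
2(b-3g)&=9\ell-3m_1-3m_2-(b+3s)-6\\
&\leq 9a-a^2-6-2m_1(a-3)+m_2(m_2-3).
\end{align*}
Since $m_2\leq\min(m_1,a)$, we have $m_2(m_2-3)\leq m_1(a-3)$. Hence $2(b-3g)\leq9a-a^2-6\leq14$, which is also impossible.

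Thus $a\leq2$. As $g\geq2$, this excludes $X=\CP^2$, and we take $S=H-e_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $S$ be as in Lemma \ref{lem:many}, and let $e_i$ be the exceptional classes of the blow-down of $X$ to a ruled surface. Let $E$ be one of the $e_i$ or one of the sections $E_j$. Both $E$ and $S-E$ are exceptional in $Y$, so Lemma \ref{lem:sections} gives $\tilde F\cdot S=2$ and $\tilde F\cdot E=1$. Hence all these classes are represented by disjoint sections.

Blowing them all down gives a pencil of degree two on a ruled surface, with $4k\geq b$ base points and $g=k+2h-1$. The inequality $4k\geq3g+8$ gives $k\geq6h+5$, so Theorem \ref{thm:two} applies. Our pencil is therefore obtained from one of the holomorphic pencils of Proposition \ref{prop:holo} by retaining $b$ sections.

The possible values of $h$ are those with $4k=4g+4-8h\geq b$, and each of them occurs. They are distinguished by $b_1(X)=2h$. By Proposition \ref{prop:holo}, each contributes one equivalence class if $4k>b$, and two if $4k=b$. This is the stated count.
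\end{proof}

\begin{thebibliography}{BMV}

\bibitem[Bay1]{Bay1} R.~\.I. Baykur, \emph{Inequivalent Lefschetz fibrations and surgery equivalence of symplectic 4-manifolds}, arXiv:1408.4869.

\bibitem[Bay2]{Bay2} R.~\.I. Baykur, \emph{Inequivalent Lefschetz fibrations on rational and ruled surfaces}, arXiv:1806.00375.

\bibitem[BH1]{BH} R.~\.I. Baykur and K. Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, arXiv:1504.03051.

\bibitem[BH2]{BH2} R.~\.I. Baykur and K. Hayano, \emph{Multisections of Lefschetz fibrations and topology of symplectic 4-manifolds}, Geom. Topol. 20 (2016), 2335--2395.

\bibitem[BMV]{BMV} R.~\.I. Baykur, N. Monden and J. Van Horn-Morris, \emph{Positive factorizations of mapping classes}, arXiv:1412.0352.

\bibitem[Don]{Don} S.~K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999), 205--236.

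\bibitem[ES]{ES} C.~J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970), 169--185.

\bibitem[Gom]{Gom} R.~E. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. 2 (2004), 177--206.

\bibitem[GS]{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem[Gro]{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[Ham]{Ham} N. Hamada, \emph{Sections of the Matsumoto--Cadavid--Korkmaz Lefschetz fibration}, arXiv:1610.08458.

\bibitem[HH]{HH} N. Hamada and K. Hayano, \emph{Classification of genus-1 holomorphic Lefschetz pencils}, arXiv:2008.02925.

\bibitem[Har]{Har} R. Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969), 111--125.

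\bibitem[HLS]{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. 7 (1997), 149--159.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

\bibitem[K3]{K3} R.~\.I. Baykur, R. Kirby and D. Ruberman (eds.), \emph{K3: a new problem list in low-dimensional topology}, 2026.

\bibitem[LS]{LS} S.~E.~B. Lee and C.~A. Serv\'an, \emph{Infinitely many Lefschetz pencils on ruled surfaces}, arXiv:2602.10051.

\bibitem[LLS]{LLS} J. Li, Y. Li and H.-Y. Sun, \emph{Symplectic isotopy of nodal plane curves and fillings of transverse links}, arXiv:2612.45384.

\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. 2 (1995), 453--471.

\bibitem[Liu]{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996), 569--585.

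\bibitem[McD]{McD} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Moi]{Moi} B. Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, with an appendix by R. Livn\'e, Lecture Notes in Math. 603, Springer, 1977.

\bibitem[OO]{OO} H. Ohta and K. Ono, \emph{Notes on symplectic 4-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996), 755--770.

\bibitem[PY]{PY} J. Park and K.-H. Yun, \emph{Nonisomorphic Lefschetz fibrations on knot surgery 4-manifolds}, Math. Ann. 345 (2009), 581--597.

\bibitem[She]{She} V. Shevchishin, \emph{Pseudoholomorphic curves and the symplectic isotopy problem}, arXiv:math/0010262.

\bibitem[ST]{ST} B. Siebert and G. Tian, \emph{On the holomorphicity of genus two Lefschetz fibrations}, Ann. of Math. 161 (2005), 959--1020.

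\bibitem[Tan]{Tan} S. Tanaka, \emph{On sections of hyperelliptic Lefschetz fibrations}, arXiv:1201.4797.

\end{thebibliography}

\end{document}
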